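\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{definition*}{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}
\title{A Counting Proof of the Regularity Theorem for Permutation Groups and Partial Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ara\'ujo, Ara\'ujo, Bentz, Cameron and Spiga proved, under a bound on $k$, that a permutation group has the $(k,l)$-universal transversal property exactly when it generates a regular semigroup with each partial transformation of rank $k$ defined on $l$ points. Their proof rests on an analysis of all the $2$-transitive groups and on computer calculations. We give a proof that can be checked by hand. It is built on one counting inequality, and consults only the short list of $3$-homogeneous groups. It also shows that the bound on $k$ is unnecessary.
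\end{abstract}

\section{Introduction}

Throughout, $G$ is a group of permutations of a set $\Omega$ of $n$ points, and maps act on the right. We call $G$ \emph{$k$-homogeneous} when the $k$-subsets of $\Omega$ form a single orbit. The following weaker conditions come from~\cite{source,ac}.

\begin{definition*}{\rm
For $1\le k\le l\le n$, the group $G$ has the \emph{$(k,l)$-universal transversal property}, or \emph{$(k,l)$-ut}, if every partition of an $l$-subset of $\Omega$ into $k$ parts has a transversal in every $G$-orbit on $k$-sets. We write \emph{$k$-ut} for $(k,n)$-ut.}
\end{definition*}

The application to semigroups needs just one fact about these groups. It is known from~\cite{source,ac}, and most of this paper is devoted to a shorter proof of it.

\begin{theorem}\label{t:groups}
Suppose that $G$ has $k$-ut and is neither $(k-1)$-homogeneous nor $k$-homogeneous. Then $(n,k)$ is $(5,3)$ or $(7,4)$, the group $G$ has $j$-ut for $1\le j\le k$, and $G$ does not have $(k,n-1)$-ut.
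\end{theorem}

Write $\PT_{k,l}(\Omega)$ for the set of partial maps on $\Omega$ whose image has size $k$ and whose domain has size $l$. An element $v$ of a semigroup $S$ is \emph{regular} if $v\in vSv$, and $S$ is \emph{regular} if all its elements are. The main result is the following.

\begin{theorem}\label{t:main}
For all $1\le k\le l\le n$, the following are equivalent.
\begin{enumerate}
\item $G$ has $(k,l)$-ut.
\item $\langle G,t\rangle$ is regular whenever $t\in\PT_{k,l}(\Omega)$.
\item $\langle G,t\rangle$ is regular whenever $t\in\PT_{k,m}(\Omega)$ and $m\ge l$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.6]{source}, except that there (c) is deduced from (a) only for $k\le\max\{\lfloor(n+1)/2\rfloor,n-6\}$. For full transformations, the range $k\ge n-5$ was posed as a problem in~\cite[Section 3]{survey}.

The proof in~\cite{source} takes its hard step from Ara\'ujo and Cameron~\cite{ac} (see also the corrections in~\cite{abc}). They reduce to $2$-transitive groups and treat these family by family. Along the way they use a computer check of the primitive groups of degree at most $20$, further computations in larger degrees, and the computed Ramsey number $R^{(3)}(4,4)=13$. The exceptional groups are then handled in~\cite{source} by more computation.

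Our starting point is the least $r$ for which $G$ is not $r$-homogeneous. Two double counts show that a group as in Theorem~\ref{t:groups} has at most $\max\{2,r-1\}$ orbits on $(k-1)$-sets or on $k$-sets. For $r\le3$ this leaves an elementary problem about two colours. For $r\ge4$ the group is $3$-homogeneous, and only projective lines, affine spaces over $\mathrm{GF}(2)$ and Mathieu groups remain. So we need no computation, and we never meet the unitary, symplectic, Suzuki or Ree groups, the other affine and projective groups, $HS$ or $Co_3$. The Classification of Finite Simple Groups is still used, through the list in Theorem~\ref{t:list}. Apart from that list and textbook facts, we quote only Theorem~\ref{t:rank}, on the rank of inclusion matrices.

Several ideas are borrowed. From~\cite{ac} we take the passage to $(k-1,k)$-homogeneity, the colouring of orbits, and, in Section~\ref{s:large}, the use of group orders, cross-ratios and incompatible subsets. The partition in the proof of Proposition~\ref{p:few} appears in~\cite[Section 2]{abc}. The pairing in Lemma~\ref{l:count} is the Doeblin--Dobrushin contraction argument for Markov chains~\cite{dob}, and the count in Lemma~\ref{l:degree} is modelled on Goodman's~\cite{goodman}. Lemma~\ref{l:criterion} is essentially due to Levi, McAlister and McFadden~\cite{lmm}.

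The counting is done in Section~\ref{s:general}. Sections~\ref{s:small} and~\ref{s:large} prove Theorem~\ref{t:groups} for $r\le3$ and $r\ge4$ respectively, and Section~\ref{s:semi} deduces Theorem~\ref{t:main}.

\section{General results}\label{s:general}

If $X\subset Y\subseteq\Omega$ and $|Y|=|X|+1$, we call $X$ a \emph{face} of $Y$, and $Y$ an \emph{extension} of $X$. Let $f_j$ be the number of $G$-orbits on $j$-sets, so that $f_j=f_{n-j}$.

\begin{theorem}[\cite{gottlieb,kantor-inc}]\label{t:rank}
Let $0\le j<n$. Summation over faces, as a linear map from rational-valued functions on $j$-sets to rational-valued functions on $(j+1)$-sets, is injective if $2j+1\le n$ and surjective otherwise.
\end{theorem}

By averaging over $G$, the same holds for $G$-invariant functions. This gives the Livingstone--Wagner inequality $f_j\le f_{j+1}$ for $2j+1\le n$~\cite{lw}. It also shows that the map is bijective on invariant functions whenever $f_j=f_{j+1}$.

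The group $G$ is \emph{$(j,j+1)$-homogeneous} if every $(j+1)$-set has a face in every orbit on $j$-sets. Equivalently, every $j$-set has an extension in every orbit on $(j+1)$-sets.

\begin{prop}\label{p:basic}
\leavevmode
\begin{enumerate}
\item If $G$ has $(k,l)$-ut and $l\le m\le n$, then $G$ has $(k,m)$-ut.
\item If $G$ has $k$-ut, then it is $(k-1,k)$-homogeneous and $(n-k,n-k+1)$-homogeneous.
\item If $G$ is $(j,j+1)$-homogeneous and some $(j+1)$-set is a union of $i$ orbits of a subgroup of $G$, then $f_j\le i$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), delete $m-l$ points from the partition without emptying a part. For (b), use the partitions of $\Omega$ with $k-1$ singleton parts, and then take complements. In (c), the faces of the given set lie in at most $i$ orbits.
\end{proof}

\emph{Until the end of Section~\ref{s:large}, $G$ satisfies the hypotheses of Theorem~\ref{t:groups}.} Put $s=\min\{k-1,n-k\}$. Then $n\ge2s+1$, the group $G$ is $(s,s+1)$-homogeneous, and $f_s=\min\{f_{k-1},f_k\}>1$. Let $r$ be least with $f_r>1$, so that $1\le r\le s$.

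Fix an orbit $E$ on $r$-sets. Since $f_{r-1}=1$, each $(r-1)$-set lies in the same number $\lambda$ of members of $E$, called the \emph{valency} of $E$. Let $e(X)$ be the number of members of $E$ contained in $X$, and let $D_j$ be the difference between the largest and smallest values of $e$ on $j$-sets.

\begin{lemma}\label{l:count}
Let $r\le j<n-r$. Suppose that the faces of any two $(j+1)$-sets can be matched so that at least $a$ of the matched pairs each lie within an orbit. Suppose the same for the extensions of any two $j$-sets, with $b$ in place of $a$. Then $D_j,D_{j+1}>0$ and
\begin{equation}\label{e:two}
(j+1-r)D_{j+1}\le(j+1-a)D_j,\qquad (n-j-r)D_j\le(n-j-b)D_{j+1}.
\end{equation}
Consequently
\begin{equation}\label{e:key}
(j+1-r)(n-j-r)\le(j+1-a)(n-j-b).
\end{equation}
\end{lemma}

\begin{proof}
For $|Y|=j+1$ and $|X|=j$ we have
\[
\sum_{y\in Y}e(Y\setminus\{y\})=(j+1-r)e(Y),\qquad
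\sum_{x\notin X}e(X\cup\{x\})=(n-j-r)e(X)+\lambda\binom{j}{r-1}.
\]
The second identity holds because $\lambda\binom{j}{r-1}-re(X)$ members of $E$ have exactly one point outside $X$.

Subtract the first identity for a set minimising $e$ from the same identity for a set maximising $e$. Then $a$ pairs of terms cancel, and each other pair contributes at most $D_j$. This is the first inequality in~\eqref{e:two}, and the other identity gives the second in the same way.

The second inequality always applies with $b=0$. As $D_r=1$, it shows inductively that $D_r,\dots,D_{n-r}$ are positive. Multiplying the two inequalities now gives~\eqref{e:key}.
\end{proof}

\begin{prop}\label{p:few}
Either $f_s<r$ or $f_s=r=2$.
\end{prop}

\begin{proof}
Suppose that $f_s\ge r$, and apply Lemma~\ref{l:count} with $j=k-1$, $a=f_{k-1}$ and $b=f_k$. Since $a,b\ge r$, we get $a=b=r$, with equality throughout~\eqref{e:two}. It remains to exclude $r\ge3$.

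Call a set, or its orbit, \emph{high} if it maximises $e$ among sets of its size, and \emph{low} if it minimises $e$. By the equalities, once one face from each orbit is removed from a high $k$-set, all its remaining faces are high; likewise for the extensions of a high $(k-1)$-set. This proves the following statement, and its analogue for low sets.
\begin{quote}
$(*)$ A high $k$-set has exactly one face in each non-high orbit on $(k-1)$-sets, and a high $(k-1)$-set has exactly one extension in each non-high orbit on $k$-sets.
\end{quote}

Call a face of a $k$-set $Y$ \emph{private} if it lies in no other member of the orbit of $Y$. There is at most one private face. Indeed, if $Y\setminus\{y\}$ and $Y\setminus\{y'\}$ were two, the orbit of $Y$ would contain no transversal for the partition consisting of $\{y,y'\}$, $\Omega\setminus Y$ and $k-2$ singletons.

By $(*)$, the high faces of a non-high $k$-set are private, and so are the low faces of a non-low $k$-set. But each $k$-set has faces in all orbits. Hence each $k$-set is high or low, and there is just one high orbit and one low orbit on $(k-1)$-sets.

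If $r\ge3$, there is a third orbit $O$, and by $(*)$ each $k$-set has exactly one face in $O$. The indicator function of $O$ and the constant function $1/k$ then have the same sums over faces. As $f_{k-1}=f_k$, this contradicts Theorem~\ref{t:rank}.
\end{proof}

\section{The cases $r\le3$}\label{s:small}

In this section $r\le3$. By Proposition~\ref{p:few}, we have $r\in\{2,3\}$ and $f_r=\dots=f_s=2$.

\begin{lemma}\label{l:descent}
The group $G$ is $(r,r+1)$-homogeneous.
\end{lemma}

\begin{proof}
Take the least $j\ge r$ such that $G$ is $(j,j+1)$-homogeneous, and suppose that $j>r$. We have $j\le s$, so $n-j>j$. By minimality, there is an orbit $W$ on $(j-1)$-sets such that the $j$-sets in one orbit (\emph{white}) have no face in $W$. Those in the other orbit (\emph{black}) have $w\ge1$ faces in $W$.

Every $(j+1)$-set has a white face and a black face. Each of the $w$ members of $W$ in that black face lies in a further black face, so there are at least $w+1$ black faces. Thus~\eqref{e:key} holds with $a=w+2$ and $b=2$. This is impossible for $r=2$. For $r=3$ it reads $(w-1)(n-j-2)\le j-2$, so $w=1$.

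Every $j$-set therefore has at least $j-1$ faces in the orbit other than $W$. Applying~\eqref{e:key} with $j-1$ in place of $j$, and with $a=j-1$ and $b=0$, we obtain
\[(j-3)(n-j-2)\le n-j+1.\]
As $n-j>j$, this forces $j=4$. So $W$ consists of triples, no two sharing a pair, and by $2$-homogeneity it is a Steiner triple system. In particular $n$ is odd. Each point outside a white $4$-set forms a member of $W$ with one of the six pairs in that set, so $n-4\le6$. Hence $n=9$, $s=4$ and $k=5$.

Take $T\in W$. A point outside $T$ lies in four members of $W$, three of which meet $T$. So $\Omega\setminus T$ is the union of two disjoint members $T',T''$ of $W$. Partition $\Omega$ into $T'$, $T''$ and three singletons. Every transversal contains $T$ and a second member of $W$, whereas the union of $T$ with two points of $T'$ contains only $T$. This contradicts $5$-ut.
\end{proof}

\begin{lemma}\label{l:degree}
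We have $n=2r+1$, and hence $s=r$ and $k=r+1$. The two orbits on $r$-sets have valency at least $2$.
\end{lemma}

\begin{proof}
Colour the two orbits red and blue. By Lemma~\ref{l:descent}, no $(r+1)$-set is monochromatic. If $r=2$, this gives $n\le5$, so $n=5$ and the two regular graphs are pentagons. Now let $r=3$, so that $n\ge7$.

\emph{Suppose that $n$ is odd.} Let the red and blue valencies be $\lambda$ and $\mu$. Since $\lambda+\mu=n-2$, we may assume that $\delta=\mu-\lambda$ is positive and odd. Call a $4$-set \emph{balanced} if it has two red faces, and let $N$ be the number of these sets. Then $N>0$: the red faces of the five $4$-subsets of a $5$-set have an even total, since each triple is counted twice.

Counting pairs of a red and a blue triple with two common points gives $\binom n2\lambda\mu=3\binom n4+N$, that is, $4N=\binom n2(n-2-\delta^2)$. Let each red triple lie in $\rho$ balanced sets, and each blue triple in $\sigma$. Then
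\[
\lambda\rho=\mu\sigma=6N\Big/\binom n2=3\lambda-\tfrac32\delta(\delta-1).
\]
So $1\le\sigma<\rho\le3$, whence $\mu/\lambda=\rho/\sigma\ge3/2$ and $\lambda\le2\delta$. It follows that $2\le\rho\le3-\frac34(\delta-1)$. Thus $\delta=1$ and $n=2\lambda+3\le7$. Hence $n=7$, and the valencies are $2$ and $3$.

\emph{Suppose that $n$ is even.} By Proposition~\ref{p:basic}(c), no subgroup has an orbit of length $4$. Therefore no $2$-subgroup has an orbit of length greater than $2$. On the other hand, $G$ is transitive, so the orbit lengths of a Sylow $2$-subgroup $Q$ are divisible by the $2$-part of $n$. Hence they all equal $2$, and $n\equiv2\pmod4$. In particular $n\ge10$.

Let $1\ne g\in Q$ have a cycle $(x\,y)$ and fixed point set $F$. We claim that $|F|\le2$. Otherwise $|F|\ge4$. For distinct $z,z'\in F$, the stabiliser of $\{z,z'\}$ has odd index $\binom n2$. So $g$ lies in a Sylow $2$-subgroup of $G$ having $\{x,y\}$ and $\{z,z'\}$ as orbits. Consequently $xyz$ and $xyz'$ have one colour, while $xzz'$ and $yzz'$ have the other. We may therefore assume that all triples $xyz$ are red and all triples $xzz'$ are blue. Then all triples in $F$ must be red, which gives a monochromatic $4$-set. This proves the claim.

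The orbit-counting lemma now yields $|Q|\,n/2\le n+2(|Q|-1)$, that is, $(|Q|-2)(n-4)\le4$. So $|Q|=2$, and its generator is an odd permutation. The even permutations in $G$ then form a subgroup of index $2$ and odd order. This subgroup is intransitive, and its two orbits are blocks for $G$, contrary to $2$-homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups} for $r\le3$]
By Lemma~\ref{l:degree}, $(n,k)$ is $(5,3)$ or $(7,4)$. For $j<r$ the group is $j$-homogeneous, so the only $j$-ut property to be checked is $r$-ut.

For $n=5$ it holds because pentagons are connected. For $n=7$, suppose that an orbit on triples, of valency $\lambda\ge2$, contains no transversal for some $3$-partition. If $\{x\}$ is a part and $y\ne x$, the $\lambda$ triples through $x$ and $y$ show that the part containing $y$ has at least three points. So the part sizes are $1,3,3$ or $2,2,3$, and at most six pairs lie within parts. Each of the $7\lambda$ triples of the orbit contains such a pair, giving the contradiction $7\lambda\le6\lambda$.

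Finally, $D_k>0$, so $e$ is not constantly $2$ on $k$-sets. Since $k\le4$ and both colours occur in every $k$-set, some $k$-set $Y$ has a face $X$ that is its only face of that colour. Partition an $(n-1)$-set into $X$ and the $k-1$ singletons of $\Omega\setminus Y$. If $(\Omega\setminus X)g$ were a transversal, with $g\in G$, then $Xg\subset Y$. This would give $Xg=X$, and the transversal would miss the part $X$. So $(k,n-1)$-ut fails.
\end{proof}

\section{The cases $r\ge4$}\label{s:large}

Now $G$ is $3$-homogeneous, $s\ge4$ and $n\ge9$. The following list combines the classification of $3$-transitive groups (see~\cite{cam,dm}) with Kantor's theorem~\cite{kantor-hom}.

\begin{theorem}\label{t:list}
A $3$-homogeneous group $G$ of degree $n\ge9$, other than $A_n$ and $S_n$, satisfies one of the following:
\begin{enumerate}
\item $n=2^d$ and $G\le\AGL(d,2)$;
\item $G=M_n$ with $n\in\{11,12,22,23,24\}$, or $G=M_{11}$ with $n=12$, or $G=M_{22}{:}2$ with $n=22$;
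\item $n=q+1$ and $\PSL(2,q)\le G\le\PGaL(2,q)$.
\end{enumerate}
In (c), $G$ is $4$-homogeneous exactly when $q=8$ or $G=\PGaL(2,32)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:groups} for $r\ge4$]
We show that no group occurs. Clearly $G$ is not $A_n$ or $S_n$. Recall that every $(s+1)$-set contains an image of every $s$-set. By Proposition~\ref{p:basic}(c), no subgroup has an orbit of length $s+1$.

\medskip\noindent\emph{Case (a).}
If $s\le d$, an $s$-set containing a plane cannot be mapped into an affinely independent $(s+1)$-set. If $s>d$, a spanning $s$-set cannot be mapped into a hyperplane, although $s+1\le2^{d-1}$.

\medskip\noindent\emph{Case (b).}
If $n\le12$, then $s+1\in\{5,6\}$. But $M_{11}$, in either action, has elements of order $5$ and elements with nontrivial cycles of lengths $2,3,6$; and $M_{12}$ contains $M_{11}$.

Otherwise $n=24-i$ with $i\le2$. Here $G$ is $(5-i)$-transitive, so $s>5-i$, and $G$ preserves the Steiner system $S(5-i,8-i,24-i)$ derived from $S(5,8,24)$ at $i$ points. If $s<8-i$, then some $(s+1)$-set lies in a block and some $s$-set does not, a contradiction. If $s\ge8-i$, then every $(s+1)$-set contains a block. Recall that a dodecad is a $12$-set meeting each block of $S(5,8,24)$ in at most six points. Choose one containing none of the deleted points if $i\le1$, and exactly one if $i=2$. It gives $\lceil n/2\rceil\ge s+1$ points of $\Omega$ containing no block, again a contradiction.

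\medskip\noindent\emph{Case (c).}
If $q=8$, then $s=4$ and $f_s=1$. So $q\ge9$, and $r=4$ unless $G=\PGaL(2,32)$. That group has order less than $\binom{33}5$, so it has $r=5$. Let $c$ be the order of the group of field automorphisms induced by $G$.

Suppose that $s=4$. Then $5\nmid|G|$, so $q\equiv\pm2\pmod5$ and $5\nmid c$. An orbit on $4$-sets accounts for at most $6c$ of the $q-2$ cross-ratios. By Proposition~\ref{p:few},
\[q-2\le6cf_4\le18c,\]
which leaves $q\in\{13,17,27,128\}$. For $q=128$ we need $f_4=3$. But the union of $\{\infty\}$ with an additive subgroup of order $4$ gives $f_4\le2$, by Proposition~\ref{p:basic}(c). In the other cases, take the invariant family of $4$-sets with a cross-ratio equal to a root of $x^2-x+1$ (for $q=13$) or to $-1$ (for $q=17,27$). Its valency $\lambda$ is $2$, $3$ or $1$ respectively. Each of the $q-3$ extensions of a $4$-set outside the family has a face in it. Thus $q-3\le4\lambda$, which is false.

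Suppose that $s\ge5$. We may take $G=\PGaL(2,q)$, since this group still has $k$-ut and $f_s>1$. The subgroup $\langle x\mapsto1-x,\ x\mapsto1/x\rangle\cong S_3$ has four minimal subgroups, each fixing at most two points. So it has an orbit of length $6$, and therefore $s\ge6$ and $q\ge13$. Now $\binom{q+1}6\le f_6|G|$ and $f_6\le f_s<r$ give
\[(q-2)(q-3)(q-4)\le720\,c\,(r-1),\]
so $q\in\{13,16\}$. If $q=13$, then $s=6$, but $G$ has an element of order $7$.

If $q=16$, then $s+1\in\{7,8,9\}$. Let $V$ be an additive subgroup of order $8$. Each of the sets $\{x:x^5=1\}\cup\{0,\infty\}$, $V$ and $V\cup\{\infty\}$ is a union of at most two orbits of a subgroup. Hence $f_6\le f_s\le2$. But $\binom{17}6=12376$ is not a sum of at most two divisors of $|G|=16320$: the larger would have to be $8160$, leaving $4216$.
\end{proof}

\section{Regular semigroups}\label{s:semi}

Now $G$ is again arbitrary. Let $t$ be a partial map on $\Omega$, and put $S=\langle G,t\rangle$. The \emph{rank} of $v\in S$ is $|\im(v)|$, and its \emph{kernel} is the partition of $\dom(v)$ into the fibres of $v$.

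\begin{lemma}\label{l:criterion}
An element $v$ is regular in $S$ if and only if some $u\in S$ maps $\im(v)$ onto a transversal for the kernel of $v$. When $v=t$, such a $u$ can be chosen in $G$.
\end{lemma}

\begin{proof}
If $v=vuv$, then $u$ has the stated property. Conversely, if $T=\im(v)u$ is a transversal, then $vu$ permutes $T$. So $(vu)^N$ fixes $T$ pointwise for some $N\ge1$, and then $(vu)^Nv=v$.

Let $v=t$. If $u\notin G$, write $u=gtu'$ with $g\in G$ and $u'\in S$. Then $t$ is defined and injective on $\im(t)g$, so this set is already a transversal.
\end{proof}

The next lemma looks for $u$ in $S$ instead of in $G$. It therefore needs no homogeneity below level $h$, and this is what removes the bound on $k$.

\begin{lemma}\label{l:undo}
If $G$ is $h$-homogeneous and $h\le\rank(t)$, then every element of $S$ of rank at most $h$ is regular in $S$.
\end{lemma}

\begin{proof}
Call $v\in S$ \emph{reversible} if, whenever $v$ is defined and injective on a set $X$ with $|X|\le h$, there is $u\in S$ with $Xvu=X$. Elements of $G$ are reversible, and so are products of reversible elements.

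To see that $t$ is reversible, enlarge $X$ to an $h$-set $Y$ on which $t$ is defined and injective, and choose $g\in G$ with $Ytg=Y$. Some positive power of $tg$ fixes $Y$ pointwise, and so fixes $X$. Thus every $v\in S$ is reversible. If $\rank(v)\le h$, take $X$ to be a transversal for its kernel and apply Lemma~\ref{l:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Statement (b) is a special case of (c). Assume (b). Any $k$-set and any $k$-partition of an $l$-set are the image and kernel of some $t\in\PT_{k,l}(\Omega)$, so Lemma~\ref{l:criterion} gives (a).

Assume (a), and let $t\in\PT_{k,m}(\Omega)$ with $m\ge l$. By Proposition~\ref{p:basic}(a), $G$ has $(k,m)$-ut and $k$-ut. Elements of $G$ are regular. Any other element of $S$ has the form $v=gtu$ with $g\in G$ and $u\in S$, and has rank at most $k$.

If $\rank(v)=k$, then $u$ is defined on all of $\im(t)$, so $|\dom(v)|=m$. Hence $v$ is regular, by $(k,m)$-ut and Lemma~\ref{l:criterion}.

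Let $\rank(v)<k$. If $G$ is $(k-1)$-homogeneous or $k$-homogeneous, then Lemma~\ref{l:undo} applies. Otherwise, Theorem~\ref{t:groups} and Proposition~\ref{p:basic}(a) force $m=n$, so $v$ is defined on all of $\Omega$. By Theorem~\ref{t:groups} again, $G$ has $j$-ut for $j=\rank(v)$, and $v$ is regular by Lemma~\ref{l:criterion}.
\end{proof}

\section{Problems}

Ara\'ujo and Cameron~\cite{survey} ask for a proof, independent of the Classification of Finite Simple Groups, that $k$-ut implies $(k-1)$-homogeneity when $k\le n/2$. Sections~\ref{s:general} and~\ref{s:small} reduce their question to the following, which we have not solved.

\begin{problem}
Let $4\le r<k\le n/2$. Without the Classification, show that an $(r-1)$-homogeneous group with $k$-ut and fewer than $r$ orbits on $(k-1)$-sets is $r$-homogeneous.
\end{problem}

\begin{thebibliography}{99}

\bibitem{source} J. Ara\'ujo, J. P. Ara\'ujo, W. Bentz, P. J. Cameron and P. Spiga, A transversal property for permutation groups motivated by partial transformations, \emph{J. Algebra} \textbf{573} (2021), 741--759. Statements and numbering are cited from arXiv:1911.02058v1.

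\bibitem{abc} J. Ara\'ujo, W. Bentz and P. J. Cameron, The existential transversal property: a generalization of homogeneity and its impact on semigroups, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 1155--1195.

\bibitem{survey} J. Ara\'ujo and P. J. Cameron, Permutation groups and transformation semigroups: results and problems, arXiv:1308.3585.

\bibitem{ac} J. Ara\'ujo and P. J. Cameron, Two generalizations of homogeneity in groups with applications to regular semigroups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1159--1188.

\bibitem{cam} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{dm} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{dob} R. L. Dobrushin, Central limit theorem for nonstationary Markov chains, I, \emph{Theory Probab. Appl.} \textbf{1} (1956), 65--80.

\bibitem{goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} \textbf{66} (1959), 778--783.

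\bibitem{gottlieb} D. H. Gottlieb, A certain class of incidence matrices, \emph{Proc. Amer. Math. Soc.} \textbf{17} (1966), 1233--1237.

\bibitem{kantor-hom} W. M. Kantor, $k$-homogeneous groups, \emph{Math. Z.} \textbf{124} (1972), 261--265.

\bibitem{kantor-inc} W. M. Kantor, On incidence matrices of finite projective and affine spaces, \emph{Math. Z.} \textbf{124} (1972), 315--318.

\bibitem{lmm} I. Levi, D. B. McAlister and R. B. McFadden, Groups associated with finite transformation semigroups, \emph{Semigroup Forum} \textbf{61} (2000), 453--467.

\bibitem{lw} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \emph{Math. Z.} \textbf{90} (1965), 393--403.

\end{thebibliography}
\end{document}
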